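# Regular hamiltonian graphs of every degree with a bounded number of hamiltonian cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h_n(d)$ be the minimum number of hamiltonian cycles in a hamiltonian $d$-regular graph of order $n$. For every $d\ge5$, the best previous upper bounds were exponential in $n$. We prove that $h_n(d)\le (d!)^{\lfloor d/2\rfloor+6}$, independently of $n$. The minimum remains bounded for $d$-connected graphs, which answers a question of Thomassen and Zamfirescu. We also prove that every hamiltonian $d$-regular graph has at least $d!\,2^{-d-O(\log^2 d)}$ hamiltonian cycles.

## 1. Introduction

Graphs are finite and simple unless called multigraphs. Write $c(G)$ for the number of hamiltonian cycles of $G$. Given $d$, call $n$ *admissible* if $n>d$ and $nd$ is even. For admissible $n$, let $h_n(d)$ be the minimum of $c(G)$ over all hamiltonian $d$-regular graphs of order $n$. Put $h(d)=\min_n h_n(d)$.

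### Previous results

Haythorpe [6] conjectured that $h_n(d)\ge (d-1)^2((d-2)!)^{n/(d+1)}$ for $d\ge5$ and $n\ge d+3$. Zamfirescu [16] disproved this for $d=5,6,7$. Goedgebeur, Jooken, Lo, Seamone and Zamfirescu [4, Theorem 1] disproved it for all $d\ge5$ by showing that, for $k\ge0$,

$$h_n(d)\le 2((d-1)!)^{d-2}((d-2)!)^k,\qquad n=d^2+d-4+(d+1)k. \tag{1}$$

Jooken [7] then lowered the base of the exponential. For fixed $d\ge5$ he proved

$$h_n(d)=O\Big(\big[(2d-8)((d-4)!)^2(d-1)!\big]^{n/(3d+1)}\Big). \tag{2}$$

To our knowledge, (2) is the best previous bound. Its base is about $1.274$ for $d=5$ and is asymptotic to $d/e$.

For $d=3$ and $d=4$, infinite families with a bounded number of hamiltonian cycles are known (see [15, 16]). Thomassen and Zamfirescu [15] constructed a 4-regular 4-connected family and left open whether a 5-regular 5-connected one exists.

The general lower bounds recorded in the literature are small constants. Thomason [11] proved $h(d)\ge3$ for odd $d$. Liu, Liu and Ning [8], improving on [14, 5], proved $h(d)\ge2$ for $d\ge17$. It is noted in [4] that $h(d)\ge4$ for $d\ge25$. For *bipartite* hamiltonian graphs of minimum degree $d$, Thomassen [12] proved $c(G)\ge2^{1-d}d!$.

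### New results

Our main theorem removes the dependence on $n$ from (1) and (2).

**Theorem 1.** *Let $d\ge5$ and $p=\lfloor d/2\rfloor$. For every admissible $n\ge(p+6)d-2$,*
$$h_n(d)\le d\,((d-1)!)^{p+3}.$$
*For every admissible $n$, we have $h_n(d)\le(d!)^{p+6}$.*

Thus $h_n(d)=\Theta(1)$ for each fixed $d$. If $d\ge11$, then $p+6\le d$, so Theorem 1 improves (1) for every $k$, including $k=0$. A variant of the construction gives $h_n(5)\le55296$ for all even $n\ge36$.

The next theorem answers the question of Thomassen and Zamfirescu, together with its analogue in every higher degree.

**Theorem 2.** *For every $d\ge5$ and every admissible $n\ge42d^2$, there is a $d$-regular $d$-connected graph $G$ of order $n$ with $1\le c(G)\le d^{42d^2}$.*

Finally, we show that these constants must grow superexponentially with $d$.

**Theorem 3.** *Let $G$ be a hamiltonian graph with minimum degree $\delta$ and maximum degree $\Delta$, and put $r=2\lceil5\ln\Delta\rceil+40$. If $\delta>r$, then*
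$$c(G)\ge\frac{(\delta-r)!}{2^{\delta-r}}.$$

Since $c(K_{d+1})=d!/2$, it follows that
$$d!\,2^{-d-O(\log^2d)}\le h(d)\le d!/2 .$$
In particular, $\ln h(d)=d\ln d-\Theta(d)$.

The constructions use a long bipartite band in which $a_i$ is adjacent to $b_i,b_{i-1},\dots,b_{i-d+1}$. If a hamiltonian cycle is suitably constrained at the start of the band, then its route is forced along the whole band. Forcing of this staircase type is familiar from Sheehan's dense uniquely hamiltonian graphs [10]. In the band, all but $O(d)$ vertices already have degree $d$, so regularity can be restored by additions whose size does not depend on the length of the band.

## 2. Proof of Theorem 1

Put $s=d-1-p=\lfloor(d-1)/2\rfloor$. Let $n\ge(p+6)d-2$ be admissible, and write
$$n=(p+3)d+2m+w,\qquad m\ge d-1,\quad w\in\{d,d+1\}.$$

We will construct a $d$-regular graph $G_0$ of order $n_0=d+s+2m+w$ with $p+1$ *marked* edges. Call a hamiltonian cycle of $G_0$ *good* if it contains every marked edge. We will show that
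$$1\le\#\{\text{good cycles}\}\le(d-1)!\,d!. \tag{3}$$

This suffices, by a standard device also used in [4]. Replace each marked edge $uv$ by a new copy of $K_{d+1}$ minus an edge $u'v'$, together with the edges $uu'$ and $vv'$. The resulting graph $G$ is $d$-regular and has order $n_0+(p+1)(d+1)=n$. A hamiltonian cycle of $G$ must use both edges leaving each new copy, and it can traverse that copy in exactly $(d-1)!$ ways. Hence
$$c(G)=((d-1)!)^{p+1}\cdot\#\{\text{good cycles}\}, \tag{4}$$
and (3) gives the first assertion of the theorem.

### 2.1. Construction of $G_0$

The vertex set is the disjoint union
$$T\cup U\cup\{a_1,b_1,\dots,a_m,b_m\}\cup W,\qquad |T|=d,\quad |U|=s,\quad |W|=w.$$
Fix $z\in T$. The *deficiency* of a vertex is $d$ minus its current degree.

**Step 1.** Join every vertex of $U$ to every vertex of $T$. Add a matching $M$ of $p$ marked edges inside $T$, covering $T$ if $d$ is even and $T\setminus\{z\}$ if $d$ is odd.

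**Step 2.** Join $a_i$ to $b_j$ whenever $0\le i-j\le d-1$. For $1\le i\le d-1$, both $a_i$ and $b_{m+1-i}$ now have deficiency $d-i$. All other $a_i$ and $b_j$ have degree $d$.

**Step 3.** For each $1\le i\le s$, partition $T$ into two sets of sizes $d-i$ and $i$. Join $a_i$ to the first and $a_{d-i}$ to the second. For $i=1$, take the first set to be $T\setminus\{z\}$.

If $d$ is odd, put $R=\varnothing$. If $d$ is even, also join $a_p$ to $p$ vertices of $T\setminus\{z\}$, and let $R$ consist of the other $p-1$ vertices of $T\setminus\{z\}$.

Outside $W$, the vertices of $R\cup\{z\}$ now have deficiency $1$, and $b_m,b_{m-1},\dots,b_{m-d+2}$ have deficiencies $d-1,d-2,\dots,1$. All other vertices outside $W$ have degree $d$. The total deficiency outside $W$ is therefore
$$L=\binom d2+1+|R|,\qquad\text{and}\qquad 2d\le L\le d^2/2 .$$

**Step 4.** The current degree sum $d(n_0-w)-L$ is even, and so is $dn_0=dn-(p+1)d(d+1)$. Hence $\ell=(dw-L)/2$ is an integer. Since $w\in\{d,d+1\}$, the bounds on $L$ give
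$$w\le\ell\le\frac{w(w-2)}2\le w\Big\lfloor\frac{w-1}2\Big\rfloor.$$

We place on $W$ a hamiltonian graph with $\ell$ edges whose degrees differ by at most one. By Walecki's theorem (see [1]), $K_w$ contains $\lfloor(w-1)/2\rfloor$ edge-disjoint hamiltonian cycles. Write $\ell=qw+t$ with $0\le t<w$, and take $q\ge1$ of these cycles. If $t>0$, add $t$ edges of one further cycle. Choose them to form a matching if $t\le w/2$, and the complement of a matching in that cycle otherwise.

**Step 5.** The deficiencies in $W$ are now nonnegative, differ by at most one, and sum to $L$. List $W$ as $y_1,\dots,y_w$ in order of nonincreasing deficiency. Among the first $L$ terms of the periodic sequence
$$y_1,\dots,y_w,y_1,\dots,y_w,\dots,$$
each vertex occurs exactly as often as its deficiency.

Cut these $L$ terms into consecutive blocks, one for each deficient vertex outside $W$, with length equal to that vertex's deficiency. Give the first block to $b_m$ and the second to $z$. Join each of these vertices to the members of its block. Every block has length less than $w$, so no multiple edges arise.

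In particular, $b_m$ is adjacent to $y_1,\dots,y_{d-1}$, and $z$ is adjacent to $y_d$. Mark the edge $zy_d$. This completes the $d$-regular graph $G_0$.

### 2.2. Counting the good cycles

Let $C$ be a good cycle. For $0\le i\le m$, put
$$V_i=T\cup U\cup\{a_1,b_1,\dots,a_i,b_i\},\qquad A_i=U\cup\{a_1,\dots,a_i\}.$$
The set $A_i$ is independent, and all its neighbours lie in $V_i$. Let $P_i$ be the graph on $V_i$ formed by $M$ and the edges of $C$ that meet $A_i$. It has exactly
$$p+2s+2i=|V_i|-1$$
edges. Since it is a proper subgraph of a cycle, $P_i$ is therefore a path spanning $V_i$.

The edge $zy_d$ belongs to $C$ but not to $P_i$, so $z$ is an end of $P_i$. For $i\ge1$, the only edge of $P_i$ that can meet $b_i$ is $a_ib_i$, so $b_i$ is the other end. Also $P_{i-1}=P_i-\{a_i,b_i\}$. Consequently, read from $z$, the cycle $C$ has the form
$$P_0,\ a_1,b_1,a_2,b_2,\dots,a_m,b_m,\ P',\ z, \tag{5}$$
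where:

- $P_0$ is a hamiltonian path of $G_0[T\cup U]$ that starts at $z$ and contains $M$;
- $P'$ is a hamiltonian path of $G_0[W]$ from a neighbour of $b_m$ to $y_d$.

The graph $G_0[T]$ has $s+1$ components: the one containing $z$, and $s$ further single edges. Since $|U|=s$, the path $P_0$ alternates between these components and the vertices of $U$. There are thus exactly $2^s(s!)^2$ choices for $P_0$, and
$$2^s(s!)^2\le(2s)!\le(d-1)!.$$
Each such path ends in $T\setminus\{z\}$, hence at a neighbour of $a_1$.

There are at most $(w-1)!\le d!$ choices for $P'$. There is at least one, because on a hamiltonian cycle of $G_0[W]$ at least one of the two neighbours of $y_d$ lies in $\{y_1,\dots,y_{d-1}\}$.

Every choice of $P_0$ and $P'$ gives a good cycle by (5). This proves (3), and with it the first assertion of Theorem 1.

For the second assertion, it remains to consider admissible $n<(p+6)d-2$. Take any hamiltonian $d$-regular graph of order $n$, such as a suitable circulant. Its number of hamiltonian cycles is at most the permanent of its adjacency matrix. By Brègman's theorem [2], an $n\times n$ zero-one matrix with all row sums $d$ has permanent at most $(d!)^{n/d}$. Here this is at most $(d!)^{p+6}$. ∎

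### 2.3. A smaller constant for $d=5$

Let $m\ge4$, $T=\{t_1,\dots,t_5\}$, $z=t_1$ and $|U|=2$. Join $U$ completely to $T$, and keep Step 2. Let $M=\{t_1t_2,t_2t_3\}$ be marked, and let $W$ be a triangle $y_1y_2y_3$. Add the marked edge $zy_1$ and the following edges.

| Vertex | New neighbours | Vertex | New neighbours |
|---|---|---|---|
| $a_1$ | $t_1,t_2,t_3,t_5$ | $b_m$ | $b_{m-1},y_1,y_2,y_3$ |
| $a_2$ | $t_3,t_4,t_5$ | $b_{m-1}$ | $y_1,y_2$ |
| $a_3$ | $t_4,t_5$ | $b_{m-2}$ | $y_2,y_3$ |
| $a_4$ | $t_4$ | $b_{m-3}$ | $y_3$ |

This graph is 5-regular, and the derivation of (5) applies with $y_1$ in place of $y_d$. Since $P_0$ must end at a neighbour of $a_1$, it is $t_1t_2t_3ut_4u't_5$ with $\{u,u'\}=U$. The path $P'$ is $y_2y_3y_1$ or $y_3y_2y_1$. So there are exactly four good cycles. By (4), for every $m\ge4$ there is a 5-regular graph of order $28+2m$ with exactly $4\cdot24^3=55296$ hamiltonian cycles.

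## 3. Proof of Theorem 2

### 3.1. Substitution

Let $\Gamma$ and $X$ be disjoint $d$-regular graphs, with $a\in V(\Gamma)$ and $x\in V(X)$. Pair the edges at $a$ bijectively with the edges at $x$. To *substitute $(X,x)$ for $a$*, delete $a$ and $x$, and add the edge $uv$ for each pair $au,xv$. The result is $d$-regular and has $|V(X)|-2$ more vertices than $\Gamma$.

**Lemma 4.** *If $\Gamma$ and $X$ are $d$-connected, then so is the result of the substitution.*

*Proof.* Delete a set $Z$ of at most $d-1$ vertices. If $Z$ meets both $\Gamma-a$ and $X-x$, then it has at most $d-2$ vertices in each. Both therefore remain connected, and one of the $d$ disjoint edges between them survives.

Otherwise, by symmetry, suppose that $Z$ misses $X-x$. This subgraph is connected, and contracting it gives the connected graph $\Gamma-Z$. ∎

**Lemma 5.** *Let $\Gamma$ be a $d$-regular bipartite graph with classes $A$ and $B$. Obtain $G$ by substituting $(X_a,x_a)$ for each $a$ in a set $A'\subseteq A$. The hamiltonian cycles of $G$ correspond bijectively to the choices of*

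- *a hamiltonian cycle $C$ of $\Gamma$, and*
- *for each $a\in A'$, a hamiltonian cycle of $X_a$ whose edges at $x_a$ are paired with the edges of $C$ at $a$.*

*Proof.* The sets $V(X_a-x_a)$ for $a\in A'$ and $\{a\}$ for $a\in A\setminus A'$ partition $V(G)\setminus B$ into $|B|$ parts, with no edges between different parts. A hamiltonian cycle of $G$ has at least two edges leaving each part, and it has only $2|B|$ edges at $B$. So it has exactly two edges leaving each part, and it meets each part in a spanning path. This yields the stated cycles. Conversely, any such cycles combine into a hamiltonian cycle of $G$. ∎

### 3.2. A pinned vertex

Call a vertex of a hamiltonian graph *pinned* if all hamiltonian cycles use the same two edges at that vertex. We first force a single edge, using a variant of Meredith's construction [9].

**Lemma 6.** *For $d\ge5$, there is a hamiltonian $d$-regular $d$-connected graph $Y$ of order $20d-10$ with an edge $f$ that lies in every hamiltonian cycle.*

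*Proof.* Choose an integer $\beta\equiv d\pmod2$ with
$$(d-2)/5\le\beta\le(d-2)/2.$$
For $d=5,6,7,8$, take $\beta=1,2,1,2$ respectively. For $d\ge9$, the interval has length greater than $2$. Put $\alpha=(d-\beta)/2$. Then
$$2\alpha+\beta=d,\qquad4\alpha-2\ge d,\qquad5\beta+2\ge d.$$

Take the Petersen graph with outer edges $u_iu_{i+1}$, inner edges $v_iv_{i+2}$ and spokes $u_iv_i$, for $i\in\mathbb Z_5$. Give the spokes multiplicity $\beta$ and all other edges multiplicity $\alpha$. Delete one copy each of $u_0u_1$ and $v_0v_2$. Add one more copy of $u_0v_0$ and a new edge $f=u_1v_2$.

The resulting multigraph $Q$ is $d$-regular and has the hamiltonian cycle
$$u_1u_2u_3u_4u_0v_0v_3v_1v_4v_2u_1.$$
The Petersen graph is not hamiltonian, so every hamiltonian cycle of $Q$ uses $f$.

We check that $Q$ is $d$-edge-connected. There are three kinds of cut.

- A cut that splits both the outer and the inner 5-cycle has at least $4\alpha-2\ge d$ edges.
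- The cut that splits neither has $5\beta+2\ge d$ edges.
- If a cut splits exactly one of them, then one side is a nonempty proper subset of that 5-cycle. Before the modification, the cut had at least $2\alpha+\beta=d$ edges. It loses at most one edge. If it does lose one, it also gains the added edge at the end of the lost edge lying in that subset.

Now replace each vertex of $Q$ by a copy of $K_{d,d-1}$, attaching its $d$ edges to distinct vertices of the larger class. This gives a simple $d$-regular graph $Y$ of order $10(2d-1)$.

A hamiltonian cycle of $Y$ has $2d$ edges at the larger class of each copy, and $2d-2$ of them go to the smaller class. So exactly two of its edges leave each copy. It therefore projects to a hamiltonian cycle of $Q$, and it uses $f$. Conversely, every hamiltonian cycle of $Q$ lifts to $Y$, since $K_{d,d-1}$ has a hamiltonian path between any two vertices of its larger class.

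Finally, let $Z\subseteq V(Y)$ with $|Z|\le d-1$. If $Z$ is not the smaller class of a copy, then each copy retains a vertex in both classes and stays connected. At most $d-1$ edges of $Q$ are lost, so $Y-Z$ is connected.

Suppose instead that $Z$ is the smaller class of the copy replacing $v$. Every component of $Q-v$ sends at least $d$ edges to $v$, so $Q-v$ is connected. Hence the other nine copies induce a connected subgraph of $Y$. Each remaining vertex has a neighbour in that subgraph, so again $Y-Z$ is connected. ∎

**Lemma 7.** *For $d\ge5$, there is a hamiltonian $d$-regular $d$-connected graph $X$ of order $42d-24$ with a pinned vertex $x$.*

*Proof.* Take $Y$ and $f$ from Lemma 6, and let $y$ be an end of $f$. Let $f'$ be the other edge at $y$ of some hamiltonian cycle of $Y$.

Let $b',a',x,a'',b''$ be consecutive vertices of a hamiltonian cycle of $K_{d,d}$. Substitute a copy of $(Y,y)$ for $a'$, pairing $f$ with $a'x$ and $f'$ with $a'b'$. Substitute another copy for $a''$, pairing $f$ with $a''x$ and $f'$ with $a''b''$.

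The resulting graph $X$ has order $2d+2(20d-12)=42d-24$. It is $d$-connected by Lemma 4. By Lemma 5, it is hamiltonian, and each of its hamiltonian cycles uses the two edges at $x$ that arise from the copies of $f$. ∎

### 3.3. The cyclic band

For $m\ge d$, let $\Gamma_m$ be the $d$-regular bipartite graph with vertices $a_i,b_i$ $(i\in\mathbb Z_m)$ and
$$N(a_i)=\{b_i,b_{i-1},\dots,b_{i-d+1}\}.$$
It has the hamiltonian cycle $C_0=b_0a_1b_1a_2\cdots a_mb_m$, where $b_m=b_0$.

**Lemma 8.** *The graph $\Gamma_m$ is $d$-connected. Moreover, $C_0$ is its only hamiltonian cycle containing $b_{i-1}a_ib_i$ for all $1\le i\le d-1$.*

*Proof.* Delete a set $Z$ of at most $d-1$ vertices. Every surviving $b_j$ has a surviving neighbour, so it suffices to connect the surviving $a_i$. Let $a_i$ and $a_{i+g+1}$ be cyclically consecutive survivors, with $g$ deleted vertices $a_{i+1},\dots,a_{i+g}$ between them. They have the $d-1-g$ common neighbours $b_{i+g+2-d},\dots,b_i$. If none of these survives, then
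$$Z=\{a_{i+1},\dots,a_{i+g}\}\cup\{b_{i+g+2-d},\dots,b_i\}.$$
Since $d-1<m$, this set determines $i$. So all but at most one of the cyclically consecutive pairs have a surviving common neighbour, and $\Gamma_m-Z$ is connected.

For the second assertion, let $d\le i\le m$, and suppose that a hamiltonian cycle contains $b_{j-1}a_jb_j$ for all $1\le j<i$. Then each of $b_1,\dots,b_{i-2}$ has both its cycle neighbours among $a_1,\dots,a_{i-1}$. As $i-d+1\ge1$, the only neighbours still available to $a_i$ are $b_{i-1}$ and $b_i$. The assertion follows by induction on $i$. ∎

*Proof of Theorem 2.* Take $(X,x)$ from Lemma 7. In $\Gamma_m$, substitute a copy of $(X,x)$ for each of $a_1,\dots,a_{d-1}$, pairing the two forced edges at $x$ with the two edges of $C_0$ at that vertex. By Lemmas 4, 5 and 8, the result is $d$-regular and $d$-connected, and has exactly $c(X)^{d-1}$ hamiltonian cycles. Its order is
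$$2m+(d-1)(42d-26).$$
As $m\ge d$ varies, this covers every even $n\ge42d^2$.

If an admissible $n$ is odd, then $d$ is even. In that case, also substitute $K_{d+1}$ (at any of its vertices) for $a_d$. This preserves $d$-connectivity, adds $d-1$ vertices, and multiplies the number of hamiltonian cycles by $(d-2)!$. It covers every odd $n\ge42d^2$.

Since $1\le c(X)\le d^{42d-24}$, in both cases
$$1\le c(G)\le d^{(42d-24)(d-1)}(d-2)!\le d^{42d^2}.\qquad∎$$

## 4. Proof of Theorem 3

Following Thomassen [14], we combine a parity theorem with the Local Lemma. We apply them to paths of prescribed edges rather than to single vertices, in such a way that each prescribed edge costs only one unit of degree. This allows an induction leading to a factorial bound like the bipartite one in [12].

We use two published results.

**Parity theorem** (Thomassen [13]; see also [4, Lemma 1]). *Let $K$ be a hamiltonian cycle of a graph $H$. Let $S$ be a nonempty vertex set such that $H-S$ has $|S|$ components, each a path whose ends have odd degree in $H$. Then $H$ has a hamiltonian cycle $K'\ne K$ with $K'-S=K-S$.*

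**Local Lemma** (Erdős and Lovász [3], in its standard symmetric form). *Suppose that each of finitely many events has probability at most $\rho$ and is mutually independent of all but at most $D$ of the others. If $e\rho(D+1)\le1$, then with positive probability none of them occurs.*

Throughout this section, $G,\delta,\Delta,r$ are as in Theorem 3.

**Lemma 9.** *Let $(D_q)$ be a finite family of proper subsets of the vertex set of a cycle. Suppose that each has size $r$, and that each vertex lies in $D_q$ for at most $\Delta$ indices $q$. Then some independent set of the cycle meets every $D_q$.*

*Proof.* Put $j=r/2=\lceil5\ln\Delta\rceil+20$. Orient the cycle and toss a fair coin at each vertex. Let $S$ consist of the vertices showing heads whose predecessors show tails. Then $S$ is independent.

Each $D_q$ lies within a path, so it contains an independent set $D'_q$ of size $j$. The pairs formed by a vertex of $D'_q$ and its predecessor are disjoint. Hence the event $S\cap D'_q=\varnothing$ has probability $(3/4)^j$.

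This event depends on $2j$ coins, and each coin affects at most $2\Delta$ such events. So the Local Lemma applies provided that $4ej\Delta(3/4)^j\le1$. The function $\varphi(t)=t\ln(4/3)-\ln(4et)$ satisfies $\varphi(20)>0$ and $\varphi'(t)>1/5$ for $t\ge20$. Thus $\varphi(j)\ge(j-20)/5\ge\ln\Delta$, as required. ∎

**Lemma 10.** *Let $F$ be a set of $k<\delta-r$ edges of a hamiltonian cycle $C$ of $G$. Call an edge outside $F$ **live** if it lies in a hamiltonian cycle containing $F$. Then some vertex is incident with at least $\delta-r-k$ live edges.*

*Proof.* Suppose not. Call the components of $(V(G),F)$ *segments*. They are subpaths of $C$, possibly single vertices. Say that a vertex $q$ *sees* a segment $\sigma$ if $q$ is adjacent to every vertex of $\sigma$. In particular, $q$ does not see its own segment.

A vertex $q$ has $|E(\sigma)|+1$ neighbours in $\sigma$ if it sees $\sigma$, and at most $|E(\sigma)|$ otherwise. Summing over all segments shows that $q$ sees at least $\delta-k$ segments. By our supposition, we can therefore choose a set $D_q$ of $r$ segments that $q$ sees and to which it sends no live edge. No edge of $C$ joins $q$ to a member of $D_q$, since such an edge would be live.

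Contracting all segments turns $C$ into a cycle. Each segment lies in $D_q$ for at most $\Delta$ vertices $q$. By Lemma 9, there is a set $S$ of segments, no two consecutive on $C$, that meets every $D_q$.

Let $K$ be the cycle obtained from $C$ by contracting only the segments in $S$, and regard $S$ as a set of vertices of $K$. Then $K-S$ consists of $|S|$ paths. For each vertex $q$ that is an end of one of these paths, add one edge from $q$ to a member of $D_q\cap S$. Call the added edges *chords*, and call the resulting graph $H$. No chord is an edge of $K$, so each such $q$ has degree $3$ in $H$.

The parity theorem gives a hamiltonian cycle $K'\ne K$ of $H$ with $K'-S=K-S$. In particular, $K'$ contains a chord, and it contains every segment outside $S$.

We now expand each $\sigma\in S$ back into a path. Suppose that $\sigma$ has more than one vertex. The two edges of $K$ at $\sigma$ correspond to edges of $G$ at different ends of $\sigma$. A chord $q\sigma$ can be realised in $G$ at either end of $\sigma$, because $q$ sees $\sigma$. So whichever two edges $K'$ uses at $\sigma$, they can be realised at different ends. These choices do not interfere with one another, since no edge of $H$ joins two members of $S$.

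We obtain a hamiltonian cycle of $G$ that contains $F$ and an edge from some $q$ to a member of $D_q$. That edge is live, contrary to the choice of $D_q$. ∎

*Proof of Theorem 3.* Let $N(F)$ be the number of hamiltonian cycles containing $F$. For $0\le k\le\delta-r$, let $N_k$ be the minimum of $N(F)$ over all $k$-edge sets $F$ with $N(F)>0$.

Suppose that $k<\delta-r$. Take $F$ attaining $N_k$, and take a vertex $q$ given by Lemma 10. Each hamiltonian cycle has two edges at $q$, so
$$2N_k=2N(F)\ge\sum_{v:\ qv\text{ live}}N(F\cup\{qv\})\ge(\delta-r-k)N_{k+1}.$$
Since $N_{\delta-r}\ge1$, we obtain $c(G)=N_0\ge(\delta-r)!/2^{\delta-r}$. ∎

## 5. Concluding remarks

Lemma 10 also strengthens [4, Theorem 6]. For large $d$, that theorem finds a second hamiltonian cycle in a $d$-regular graph through prescribed edges of the first, provided they cover at most $(1-\varepsilon)d$ vertices. Lemma 10 allows any $d-r-3=d-O(\log d)$ edges of the first cycle to be prescribed, because some vertex then has three live edges. This is best possible up to the logarithmic term, since a path with $d-1$ edges in $K_{d+1}$ lies in only one hamiltonian cycle.

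Theorems 1 and 3 give, uniformly over admissible $n$ as $d\to\infty$,
$$(1-o(1))\,d\ln d\le\ln h_n(d)\le\big(\tfrac12+o(1)\big)d^2\ln d.$$
The lower estimate is attained at $n=d+1$. We have not determined the order of growth in $d$ of $\ln\limsup_n h_n(d)$.

## References

1. B. Alspach, The wonderful Walecki construction, *Bull. Inst. Combin. Appl.* 52 (2008), 7–20.
2. L. M. Brègman, Some properties of nonnegative matrices and their permanents, *Soviet Math. Dokl.* 14 (1973), 945–949.
3. P. Erdős and L. Lovász, Problems and results on 3-chromatic hypergraphs and some related questions, in *Infinite and Finite Sets*, North-Holland, 1975, 609–627.
4. J. Goedgebeur, J. Jooken, O.-H. S. Lo, B. Seamone and C. T. Zamfirescu, Few hamiltonian cycles in graphs with one or two vertex degrees, arXiv:2211.08105 (2022).
5. P. Haxell, B. Seamone and J. Verstraete, Independent dominating sets and hamiltonian cycles, *J. Graph Theory* 54 (2007), 233–244.
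6. M. Haythorpe, On the minimum number of Hamiltonian cycles in regular graphs, *Exp. Math.* 27 (2018), 426–430.
7. J. Jooken, Improved asymptotic upper bounds for the minimum number of pairwise distinct longest cycles in regular graphs, arXiv:2310.17469 (2023).
8. H. Liu, X. Liu and B. Ning, Every $r$-regular Hamiltonian graph with $r\ge17$ contains a second Hamilton cycle, arXiv:2611.06985 (2026).
9. G. H. J. Meredith, Regular $n$-valent $n$-connected nonHamiltonian non-$n$-edge-colorable graphs, *J. Combin. Theory Ser. B* 14 (1973), 55–60.
10. J. Sheehan, Graphs with exactly one hamiltonian circuit, *J. Graph Theory* 1 (1977), 37–43.
11. A. G. Thomason, Hamiltonian cycles and uniquely edge colourable graphs, *Ann. Discrete Math.* 3 (1978), 259–268.
12. C. Thomassen, On the number of Hamiltonian cycles in bipartite graphs, *Combin. Probab. Comput.* 5 (1996), 437–442.
13. C. Thomassen, Chords of longest cycles in cubic graphs, *J. Combin. Theory Ser. B* 71 (1997), 211–214.
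14. C. Thomassen, Independent dominating sets and a second Hamiltonian cycle in regular graphs, *J. Combin. Theory Ser. B* 72 (1998), 104–109.
15. C. Thomassen and C. T. Zamfirescu, 4-regular 4-connected Hamiltonian graphs with a bounded number of Hamiltonian cycles, *Australas. J. Combin.* 81 (2021), 334–338.
16. C. T. Zamfirescu, Regular graphs with few longest cycles, *SIAM J. Discrete Math.* 36 (2022), 755–776.
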